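\documentclass[a4paper,10pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{stheorem}[subsection]{Theorem}
\newtheorem{slemma}[subsection]{Lemma}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{sdefinition}[subsection]{Definition}
\newtheorem{sremark}[subsection]{Remark}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
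\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Parity and symmetry in cohomology via the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sun and Zheng that the $\ell$-adic
intersection cohomology of a proper variety is an orthogonal Galois
representation in even degrees and a symplectic one in odd degrees. We
deduce the theorem, and its relative form, from the case of the projection
$Y\times\PP^1\to Y$, without any hard Lefschetz theorem. The same case,
together with one identity in the Grothendieck group, also yields their
theorem on the six operations, without alterations or local monodromy.
\end{abstract}

\section{Introduction}

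On a smooth projective variety, the hard Lefschetz theorem turns Poincar\'e
duality into a perfect pairing of each cohomology group with itself. The
pairing is alternating in odd degrees, so the odd-degree Betti numbers are
even. A proper variety need not have an ample class, and then this
construction is unavailable. Deligne expected the evenness to hold for smooth
proper varieties in every characteristic \cite[after 4.1.5]{WeilII}, and Suh
\cite{Suh} proved it by $p$-adic methods. Sun and Zheng then showed that the
pairings themselves still exist, even in the singular case.

\begin{stheorem}[{\cite[Theorem 1.1]{SZ}}]\label{t.IH}
Let $k$ be any field, $\bar k$ a separable closure, and $\ell$ a prime
invertible in $k$. For every proper equidimensional $k$-scheme $X$ and every
$n$, there is a perfect $\Gal(\bar k/k)$-equivariant pairing
\[\IH^n(X_{\bar k},\Q_\ell)\otimes\IH^n(X_{\bar k},\Q_\ell)\to\Q_\ell(-n),\]
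which is symmetric if $n$ is even and alternating if $n$ is odd.
\end{stheorem}

The purpose of this article is to give a simpler proof of this theorem and of
the two relative theorems that accompany it. To state those, let $k$ be
finitely generated over its prime field. Perverse sheaves are understood to
be horizontal \cite{Huber,Morel}, a condition which is empty for finite $k$.
We write $K_X$ for the dualizing complex of $X$.

\begin{sdefinition}\label{d.type}
Let $\sigma=\pm1$. A perverse sheaf $A$ on $X$, pure of weight $w$, is
\emph{of type $\sigma$} if it admits a perfect $(-1)^w\sigma$-symmetric
pairing $A\otimes A\to K_X(-w)$.
\end{sdefinition}

Thus type $1$ means orthogonal in even weight and symplectic in odd weight.

\begin{stheorem}[{\cite[Theorem 1.8]{SZ}}]\label{t.proper}
Let $f\colon X\to Y$ be a proper morphism between $k$-schemes of finite type,
and let $A$ be a perverse sheaf on $X$ of weight $w$ and type $\sigma$. Then
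$f_*A\simeq\bigoplus_n(\pH^nf_*A)[-n]$ over $k$, and $\pH^nf_*A$ is of weight
$w+n$ and type $\sigma$.
\end{stheorem}

Let $\rK_\sigma(X)$ be the subgroup of the Grothendieck group spanned by the
perverse sheaves of type $\sigma$, of all weights. The group $\rK_1$ is
called $\rK_{\mathrm{orth}}$ in \cite{SZ}.

\begin{stheorem}[{\cite[Theorem 1.9]{SZ}}]\label{t.six}
The groups $\rK_\sigma$ are stable under $f^*$, $f^!$, $f_*$, $f_!$ for every
morphism $f$ of $k$-schemes of finite type. The operations $\otimes$ and
$\cHom$ send $\rK_\sigma\times\rK_{\sigma'}$ to $\rK_{\sigma\sigma'}$.
\end{stheorem}

Sun and Zheng first prove Theorem \ref{t.proper} for projective morphisms.
They split $f_*A$ by the relative hard Lefschetz theorem and Deligne's
criterion, and they compute the sign of the Lefschetz pairing on each
$\pH^nf_*A$ by following dualities through shifts and truncations. We replace
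all of this by an observation on the projection $p\colon Y\times\PP^1\to Y$.
A pure perverse sheaf on $Y\times\PP^1$ is the sum of a part pulled back from
$Y$ and a part whose direct image is perverse. The projection formula handles
the first part, and Verdier duality the second. No other projective morphisms
are needed apart from finite ones, because Chow's lemma can be carried out
inside a product of projective lines.

Their proof of Theorem \ref{t.six} goes through Deligne--Mumford stacks,
equivariant alterations, and the monodromy filtration along a normal crossing
divisor. We use instead the equation $z(z-1)=ty$. It shows that, modulo
$\rK_\sigma$, the restriction of a perverse sheaf of type $\sigma$ to the
locus $t=0$ equals a restriction of the same kind, of a perverse sheaf of
lower weight. Since this can be repeated indefinitely, the class is zero.

The inputs are the formalism of perverse sheaves and weights, including the
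geometric semisimplicity of pure perverse sheaves. All of them are also used
in \cite{SZ}. No result of \cite{SZ} is assumed.

\begin{sremark}
Several ideas below come from earlier work.
\begin{enumerate}
\item The sign convention of Definition \ref{d.type}, the cancellation
argument of Lemma \ref{l.cancel}, and its combination with Chow's lemma and
induction are due to Sun and Zheng \cite[Proposition 2.2.1, proof of Theorem
3.2.3]{SZ}. The formal reductions among the six operations are also close to
theirs. Over a finite field, de Cataldo \cite[Proposition 2.1.1]{dC} obtains
the splitting in Theorem \ref{t.proper} from relative hard Lefschetz and
Chow's lemma. A remark of Gabber, recorded without proof in \cite[Remark
3.2.13]{SZ}, says that when $Y$ is a point a refined Chow's lemma makes the
absolute hard Lefschetz theorem sufficient.
\item The part of a perverse sheaf that comes from the base of a smooth
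morphism is studied in \cite[4.2.6]{BBD}, and enters the proof of relative
hard Lefschetz given there. Katz uses perverse direct images along $\PP^1$ to
describe middle convolution \cite[Section 2.7]{Katz}.
\item The surface $z(z-1)=ty$ is Danielewski's \cite{Dan}. Its use here was
suggested by the way the Fourier transform and middle convolution exchange
stalks and cohomology. As a double cover of the $(t,y)$-plane, it gives the
Fourier kernel in characteristic $2$ and a quadratic Kummer kernel otherwise.
\end{enumerate}
\end{sremark}

Section \ref{s.perv} contains the background and three lemmas on pairings.
Theorems \ref{t.IH} and \ref{t.proper} are proved in Section \ref{s.pure},
and a reader interested only in them can stop there. Theorem \ref{t.six} is
proved in Section \ref{s.K}. Section \ref{s.stack} extends the two relative
theorems to the stacks considered in \cite{SZ}.

\subsection*{Conventions}
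Except in Theorem \ref{t.IH}, $k$ is finitely generated. We put
$G=\Gal(\bar k/k)$. Schemes are of finite type over $k$, not necessarily
separated, and $a_X\colon X\to\Spec k$ is the structure map. The coefficient
field $E$ is either $\Q_\ell$ or $\overline{\Q}_\ell$. Complexes over $k$ are
bounded, mixed and horizontal, and $\bar A$ is the pullback of $A$ to $\bar
k$. All functors are derived, and $D=\cHom(-,K_X)$.

\section{Pairings on pure perverse sheaves}\label{s.perv}

Subsection \ref{ss.review} lists the results that we quote. In Subsection
\ref{ss.pair} we show how pairings pass through functors and to direct
summands.

\subsection{Review of perverse sheaves and weights}\label{ss.review}

The numbers below refer to \cite{BBD}. For the horizontal versions see
\cite[Sections 2, 3]{Huber} and \cite[Section 2]{Morel}, and for the six
operations without separatedness see \cite{Zheng}.

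\begin{enumerate}
\item[(P)] \emph{Perversity} (1.4.25, 4.2.4--4.2.8, 4.3.1). Perverse sheaves
have finite length, and the simple ones are middle extensions of shifted
irreducible lisse sheaves. The functors $D$ and $\boxtimes$ preserve
perversity, and restriction to a closed subscheme is right $t$-exact. If $f$
is proper with fibers of dimension $\le d$, then $f_*$ has perverse amplitude
in $[-d,d]$. If $f$ is smooth of relative dimension $d$, then $f^*[d]$ is
$t$-exact. If moreover its fibers are nonempty and geometrically connected,
then $f^*[d]$ is fully faithful on perverse sheaves and preserves simple
ones. For an open immersion $j$, the functor $j_{!*}$ is fully faithful and
commutes with $D$, and $j_{!*}A$ is the unique perverse extension of $A$ with
no nonzero subobject or quotient supported on the complement.

\item[(W)] \emph{Weights} (5.1.14, 5.3.1, 5.4.1, 5.4.3). Upper bounds on
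weights are preserved by $f^*$ and $f_!$, and lower bounds by $f_*$ and
$f^!$. In particular, proper direct images and smooth inverse images preserve
purity. So do $j_{!*}$, $\boxtimes$ (which adds weights) and $D$ (which
negates them). If $A$ and $B$ are pure of the same weight, then $\cHom(A,B)$
has weights $\ge0$. A complex has weights $\le w$ (resp.\ $\ge w$) if and
only if, for all $n$, the simple constituents of its $\pH^n$ have weights
$\le w+n$ (resp.\ $\ge w+n$). Simple perverse sheaves are pure (5.3.4).
\end{enumerate}

For perverse $A$ and $B$, the complex $a_{X*}\cHom(A,B)$ has as cohomology
the finite-dimensional representations $\Ext^n(\bar A,\bar B)$ of $G$. These
vanish for $n<0$, so that
\begin{equation}\label{e.descent}
\Hom(A,B)=\Hom(\bar A,\bar B)^G.
\end{equation}

\begin{enumerate}
\item[(S)] \emph{Semisimplicity} (5.3.8). If $A$ is pure and perverse, then
$\bar A$ is semisimple.
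\end{enumerate}

We recall why (S) holds over our field $k$. For simple $A$, it is Clifford's
theorem applied to the geometric fundamental group. For an extension $0\to
A'\to A\to A''\to0$, the class in $\Ext^1(\bar A'',\bar A')$ is
$G$-invariant. It vanishes because this representation has weights $\ge1$,
and one concludes by induction on the length.

\subsection{Functors and direct summands}\label{ss.pair}

A pairing $b\colon A\otimes A\to K_X(-w)$ amounts to a morphism $A\to
DA(-w)$, and is \emph{perfect} if that morphism is invertible. It is
\emph{$\epsilon$-symmetric} if its \emph{transpose}, obtained by exchanging
the two factors, equals $\epsilon b$.

\begin{lemma}\label{l.formal}
Let $A$ be a perverse sheaf, pure of weight $w$.
\begin{enumerate}
\item If $A$ is of type $\sigma$, so are $A(n)$ and $DA$. If also $A'$ is of
type $\sigma'$, then $A\boxtimes A'$ is of type $\sigma\sigma'$.
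\item If $A$ is of type $\sigma$, $f$ is proper and $f_*A$ is perverse, then
$f_*A$ is of type $\sigma$.
\item If $A$ is of type $\sigma$ and $f$ is smooth of relative dimension $d$,
then $f^*A[d]$ is of weight $w+d$ and type $\sigma$. The converse holds if
$f$ is the projection $Y\times\PP^1\to Y$.
\item For an immersion $j$, $A$ is of type $\sigma$ if and only if $j_{!*}A$
is.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), twist the pairing, use $DA\simeq A(w)$, and take the exterior
product of the two pairings.

For (2) and (3), with $f\colon X\to Y$, a pairing $b$ on $A$ induces
respectively
\begin{gather*}
f_*A\otimes f_*A\to f_*(A\otimes A)\xrightarrow{b}f_*K_X(-w)
\xrightarrow{\mathrm{tr}}K_Y(-w),\\
f^*A[d]\otimes f^*A[d]\simeq f^*(A\otimes A)[2d]\xrightarrow{b}
f^*K_Y(-w)[2d]\simeq K_X(-w-d).
\end{gather*}
The first construction commutes with transposition, by the commutativity of
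the cup product. The second does so up to the sign $(-1)^d$ by which the
exchange acts on $E[d]\otimes E[d]$. In terms of morphisms $A\to DA(-w)$,
each construction applies the functor and then the duality isomorphism. It
therefore preserves perfectness. When the functor is fully faithful on
perverse sheaves, the construction is bijective on pairings and also reflects
perfectness. This proves (2), (3), and the case of a closed immersion in (4).

For an open immersion $j$, restriction is a bijection from pairings on
$j_{!*}A$ to pairings on $A$, by (P). It commutes with transposition, and it
preserves and reflects perfectness.
\end{proof}

\begin{lemma}\label{l.isotypic}
Let $S$ be a set of isomorphism classes of simple perverse sheaves on
$X_{\bar k}$, stable under $G$ and $D$. Every pure perverse sheaf $A$ on $X$
decomposes as $A_S\oplus A^S$, where all constituents of $\bar A_S$ lie in
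$S$ and no constituent of $\bar A^S$ does. If $A$ is of type $\sigma$, so are
both summands.
\end{lemma}

\begin{proof}
By (S), $\bar A$ has a unique decomposition of this kind. Its projectors are
$G$-invariant, so they come from $\End(A)$ by \eqref{e.descent}. Since $S$ is
stable under $D$, there are no nonzero maps $A_S\to D(A^S)(-w)$ or $A^S\to
D(A_S)(-w)$. The summands are thus orthogonal for every pairing on $A$.
\end{proof}

Let $j\colon U\to X$ be an open immersion with closed complement $i\colon
Z\to X$. Taking for $S$ the simple perverse sheaves supported on $Z_{\bar
k}$, we obtain the usual decomposition \cite[5.3.11]{BBD}
\begin{equation}\label{e.support}
A\simeq j_{!*}j^*A\oplus i_*B.
\end{equation}
The first summand has no constituent supported on $Z$. If $A$ is of type
$\sigma$, so are $j^*A$ and $B$.

\begin{definition}
Let $\rD^w_\sigma(X)$ be the class of complexes isomorphic to a finite sum
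$\bigoplus_nA_n[-n]$, with $A_n$ perverse of weight $w+n$ and type $\sigma$.
\end{definition}

These classes are stable under finite direct sums, and
$\rD^w_\sigma[n]=\rD^{w+n}_\sigma$.

\begin{lemma}[Cancellation]\label{l.cancel}
If $A$ and $A\oplus A'$ belong to $\rD^w_\sigma(X)$, so does $A'$.
\end{lemma}

\begin{proof}
Choose an isomorphism $\bigoplus_n\pH^n(A\oplus A')[-n]\to A\oplus A'$
inducing the identity on perverse cohomology. Its component
$\bigoplus_n(\pH^nA')[-n]\to A'$ also induces the identity, so it is an
isomorphism. We may therefore work one degree at a time and assume $A$ and
$A'$ perverse.

Take perfect $(-1)^w\sigma$-symmetric pairings $b$ on $A\oplus A'$ and $c$ on
$A$, and put $b_\lambda=b+\lambda(c\oplus0)$ for $\lambda\in E$. Then
$b^{-1}b_\lambda=1+\lambda u$ and $c^{-1}(b_\lambda|_A)=v+\lambda$, for fixed
elements $u$ and $v$ of the finite-dimensional algebras $\End(A\oplus A')$
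and $\End(A)$. Hence $b_\lambda$ and $b_\lambda|_A$ are both perfect for all
but finitely many $\lambda$. For such a $\lambda$ we have an orthogonal
decomposition $A\oplus A'=A\oplus A^\perp$, and $b_\lambda$ is perfect on
$A^\perp\simeq(A\oplus A')/A\simeq A'$.
\end{proof}

\section{Symmetry and splitting of proper direct images}\label{s.pure}

In this section we prove the following restatement of Theorem \ref{t.proper}
and deduce Theorem \ref{t.IH}. Subsection \ref{ss.line} treats the projective
line, and Subsection \ref{ss.main} reduces to that case.

\begin{theorem}\label{t.main}
For $f\colon X\to Y$ proper, $f_*$ sends $\rD^w_\sigma(X)$ to
$\rD^w_\sigma(Y)$ for all $w$ and $\sigma$.
\end{theorem}

By additivity and shifting, it suffices to test this on perverse sheaves.

\subsection{The projective line}\label{ss.line}

\begin{prop}\label{p.line}
Theorem \ref{t.main} holds for the projection $p\colon Y\times\PP^1\to Y$.
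\end{prop}

\begin{proof}
Let $A$ be perverse of weight $w$ and type $\sigma$. Let $S$ consist of the
simple perverse sheaves $p^*T[1]$, for $T$ simple perverse on $Y_{\bar k}$.
This set is stable under $G$ and $D$. By Lemma \ref{l.isotypic}, we may
assume that $A=A^S$ or $A=A_S$. In either case $p_*A$ lies in perverse
degrees $[-1,1]$.

Suppose that $A=A^S$. For every simple $T$, adjunction and (S) give
\[\Hom(T,\pH^{-1}p_*\bar A)=\Hom(p^*T[1],\bar A)=0.\]
Thus $\pH^{-1}p_*A=0$. The same argument applies to $DA$ and shows, by
duality, that $\pH^1p_*A=0$. So $p_*A$ is perverse, and it is of type
$\sigma$ by Lemma \ref{l.formal} (2).

Suppose that $A=A_S$. A section of $p$ splits $p_*E$ as $E\oplus E(-1)[-2]$.
For every perverse sheaf $B$ on $Y$ or on $Y_{\bar k}$, the projection
formula then gives
\begin{equation}\label{e.projection}
p_*p^*B[1]\simeq B[1]\oplus B(-1)[-1],
\end{equation}
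where the first summand is included by the unit of adjunction. Take
$B=\pH^{-1}p_*A$, which is pure of weight $w-1$. The canonical map $B[1]\to
p_*A$ has an adjoint $p^*B[1]\to A$. Since $\bar A\simeq p^*T[1]$ for some
semisimple $T$, formula \eqref{e.projection} for $T$ shows that this adjoint
is an isomorphism over $\bar k$, hence over $k$. By Lemma \ref{l.formal} (3)
and (1), $B$ and $B(-1)$ are of type $\sigma$. Now \eqref{e.projection}
exhibits $p_*A$ as an element of $\rD^w_\sigma(Y)$.
\end{proof}

\begin{cor}\label{c.lines}
Theorem \ref{t.main} holds for the composite of a finite morphism $X\to
Y\times(\PP^1)^N$ with the projection to $Y$.
\end{cor}

\begin{proof}
Finite direct images preserve perversity, so Lemma \ref{l.formal} (2) covers
the finite morphism. Then apply Proposition \ref{p.line} $N$ times.
\end{proof}

\subsection{Proof of the main theorem}\label{ss.main}

We need only the following weak form of Chow's lemma.

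\begin{lemma}\label{l.graph}
Every nonempty scheme $X$ has a nonempty open subscheme $U$ with a morphism
$t\colon U\to(\PP^1)^N$ such that the schematic closure $X'\subseteq
X\times(\PP^1)^N$ of the graph of $t$ is quasi-finite over $(\PP^1)^N$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many nonempty affine opens $X_\alpha$, and choose
immersions $t_\alpha\colon X_\alpha\to\A^{n_\alpha}\subseteq
(\PP^1)^{n_\alpha}$. Let $I$ be a maximal set of indices for which
$U=\bigcap_{\alpha\in I}X_\alpha$ is nonempty, and put
$t=(t_\alpha)_{\alpha\in I}$. The remaining $X_\alpha$ do not meet $U$, so
they do not meet its closure. Hence every geometric point $(x,(c_\alpha))$ of
$X'$ has $x\in X_\alpha$ for some $\alpha\in I$. For this $\alpha$ we have
$t_\alpha(x)=c_\alpha$, since this condition is closed in
$X_\alpha\times(\PP^1)^N$ and holds on the graph. As $t_\alpha$ is an
immersion, each geometric fiber of $X'\to(\PP^1)^N$ has at most $\#I$ points.
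\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Noetherian induction, we may assume that $X$ is nonempty and that the
theorem holds for the restriction of $f$ to every closed subset other than
$X$. Take $j\colon U\to X$ and $X'$ as in Lemma \ref{l.graph}, and let
$i\colon Z\to X$ be the complement of $U$. The projection $g\colon X'\to X$
is an isomorphism over $U$, which gives an open immersion $j'\colon U\to X'$.
The map $X'\to X\times(\PP^1)^N$ is a closed immersion. The map $X'\to
Y\times(\PP^1)^N$ is proper and quasi-finite, hence finite. So Corollary
\ref{c.lines} applies to both $g$ and $fg$.

By \eqref{e.support} and the induction hypothesis, it is enough to show that
$f_*j_{!*}M\in\rD^w_\sigma(Y)$ for $M$ perverse on $U$ of weight $w$ and type
$\sigma$. The complex $g_*j'_{!*}M$ lies in $\rD^w_\sigma(X)$ and restricts
to $M$ on $U$. Applying \eqref{e.support} to each of its perverse cohomology
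sheaves, we find
\[g_*j'_{!*}M\simeq j_{!*}M\oplus i_*C,\qquad C\in\rD^w_\sigma(Z).\]
Therefore
\[(fg)_*j'_{!*}M\simeq f_*j_{!*}M\oplus(fi)_*C.\]
The left side lies in $\rD^w_\sigma(Y)$ by Corollary \ref{c.lines}, and
$(fi)_*C$ does by induction. Lemma \ref{l.cancel} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.IH}]
Take $E=\Q_\ell$ and put $d=\dim X$. Replacing $k$ by its perfect closure and
then $X$ by its reduction changes neither the Galois group nor the
cohomology. So we may assume that $X$ has a smooth dense open subscheme
$j\colon U\to X$. The pair $(X,U)$ descends to a finitely generated subfield.
Intersection cohomology is invariant under extension of separably closed
fields, compatibly with the Galois actions. We may thus assume $k$ finitely
generated.

By Lemma \ref{l.formal} (3) and (4), $\IC_X=j_{!*}(a_U^*E[d])$ is of weight
$d$ and type $1$. By Theorem \ref{t.main}, $a_{X*}\IC_X\in\rD^d_1(\Spec k)$.
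Its cohomology in degree $n-d$ is $\IH^n(X_{\bar k},\Q_\ell)$, which is
therefore of weight $n$ and type $1$. This means that it has a perfect
$(-1)^n$-symmetric $G$-equivariant pairing with values in $\Q_\ell(-n)$.
\end{proof}

\section{Symmetry and the six operations}\label{s.K}

In this section we prove Theorem \ref{t.six}. After a lemma on supports, we
treat restriction to the zero locus of a function in Subsection
\ref{ss.zero}. The remaining cases follow formally.

\subsection{Supports in Grothendieck groups}

Let $\rK(X)$ be the Grothendieck group of mixed horizontal complexes. Its map
to the Grothendieck group of all constructible complexes commutes with the
six operations, so it suffices to work in $\rK(X)$. This group is free on the
simple perverse sheaves, and is graded by their weights. The subgroup
$\rK_\sigma(X)$ has homogeneous generators. Hence, for fixed $\sigma$, the
quotient
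\[\rQ(X)=\rK(X)/\rK_\sigma(X)\]
is also graded by weight.

\begin{lemma}\label{l.local}\leavevmode
\begin{enumerate}
\item For a closed immersion $i\colon Z\to X$, the graded map
$i_*\colon\rQ(Z)\to\rQ(X)$ is injective.
\item If $a\in\rK(X)$ restricts to an element of $\rK_\sigma(U_\alpha)$ on
each member of a finite open covering $(U_\alpha)$, then
$a\in\rK_\sigma(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\colon U\to X$ be the open complement of $i\colon Z\to X$. Define
$J\colon\rK(U)\to\rK(X)$ on simple perverse sheaves by middle extension. Then
$e_U=Jj^*$ kills the simple perverse sheaves supported on $Z$ and fixes the
others. In the notation of \eqref{e.support}, for pure perverse $A$ we have
\[e_U[A]=[j_{!*}j^*A],\qquad(1-e_U)[A]=i_*[B].\]
Thus $1-e_U$ is a retraction onto $i_*\rK(Z)\simeq\rK(Z)$ which sends
$\rK_\sigma(X)$ to $\rK_\sigma(Z)$. This gives (1).

Taking $A=j_{!*}M$ shows that $J[M]=[j_{!*}M]$ for every pure perverse $M$.
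So $J$ and $e_U$ preserve $\rK_\sigma$. In (2), each $e_{U_\alpha}$ therefore
acts on $\rQ(X)$ and kills the class of $a$. That class is then fixed by
$\prod_\alpha(1-e_{U_\alpha})$, which is zero because the $U_\alpha$ cover
$X$.
\end{proof}

\subsection{Restriction to the zero locus of a function}\label{ss.zero}

Let $t\in\Gamma(X,\mathcal{O}_X)$, and let $i\colon Z\to X$ be its zero
scheme.

\begin{prop}\label{p.zero}
The map $i^*$ sends $\rK_\sigma(X)$ to $\rK_\sigma(Z)$.
\end{prop}

Write $p\colon X\times\PP^1\to X$ for the projection and $s\colon X\to
X\times\PP^1$ for the section at infinity.

\begin{lemma}[Lowering the weight]\label{l.lower}
Let $A$ be a perverse sheaf on $X$ of weight $w$ and type $\sigma$. There is
a perverse sheaf $B$ on $X\times\PP^1$, of weight $w-1$ and type $\sigma$,
such that
\begin{equation}\label{e.lower}
[i_*i^*A]=[s^*B]-[p_*B]-[A]\quad\text{in }\rK(X).
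\end{equation}
In particular, $i_*i^*A$ and $s^*B$ have the same class in $\rQ(X)$.
\end{lemma}

\begin{proof}
Consider the scheme
\[W=\{(x,y,z)\in X\times\A^2: z(z-1)=t(x)y\}.\]
On $W$ we have $(2z-1)^2-4ty=1$, so $2z-1$ and $t$ have no common zero. By
the Jacobian criterion, the projection $q\colon W\to X$ is smooth of relative
dimension $1$, in every characteristic. The map $\pi\colon W\to X\times\A^1$
that forgets $z$ is finite. Let $u\colon X\times\A^1\to X\times\PP^1$ be the
inclusion, and put
\[B=u_{!*}\bigl(\pi_*q^*A[1](1)\bigr).\]
By Lemma \ref{l.formal}, $B$ is of type $\sigma$ and of weight $w+1-2=w-1$.

Over $X-Z$, the scheme $W$ is an affine line with coordinate $z$. Over $Z$,
it is the disjoint union of the affine lines $z=0$ and $z=1$, each with
coordinate $y$. Base change and the projection formula give
\[[q_!q^*A(1)]=[A]+[i_*i^*A].\]
On the other hand, cutting $X\times\PP^1$ into $X\times\A^1$ and the section
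at infinity gives
\[[p_*B]=[p_*u_!u^*B]+[s^*B]=-[q_!q^*A(1)]+[s^*B].\]
These two equalities yield \eqref{e.lower}. Finally,
$[p_*B]\in\rK_\sigma(X)$ by Proposition \ref{p.line}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.zero}]
We prove the following statement by induction on $r\ge0$.
\begin{quote}
For all $X$, $t$, $w$, and all perverse $A$ on $X$ of weight $w$ and type
$\sigma$, the class of $i^*A$ in $\rQ(Z)$ has weights $\le w-r$.
\end{quote}
For $r=0$, note that $\pH^ni^*A$ vanishes for $n>0$ and has weights $\le w+n$
for all $n$.

Assume the statement for $r$, and take $B$ as in Lemma \ref{l.lower}. The
section at infinity is the zero scheme of the function $1/y$ on
$X\times(\PP^1-\{0\})$. Applying the induction hypothesis to the restriction
of $B$ to this open set, we see that the class of $s^*B$ in $\rQ(X)$ has
weights $\le w-1-r$. This is also the class of $i_*i^*A$. Lemma \ref{l.local}
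(1) now gives the statement for $r+1$.

Since the statement holds for every $r$, all homogeneous components of the
class of $i^*A$ vanish.
\end{proof}

\subsection{The remaining operations}\label{ss.rest}

\begin{proof}[Proof of Theorem \ref{t.six}]
(1) \emph{Inverse images.} Smooth inverse images preserve $\rK_\sigma$ by
Lemma \ref{l.formal} (3). For arbitrary $f\colon X\to Y$, Lemma \ref{l.local}
(2) allows us to assume $X$ and $Y$ affine. Then $f$ is a closed immersion
$X\to Y\times\A^n$ followed by a smooth projection. The closed immersion is
defined by finitely many functions, and we apply Proposition \ref{p.zero} to
them one at a time.

(2) \emph{Extension by zero.} Let $j$ be an open immersion with closed
complement $i$. For $A$ of type $\sigma$, the class
$[j_!A]=[j_{!*}A]-[i_*i^*j_{!*}A]$ lies in $\rK_\sigma$ by (1). Hence $j_!$
preserves $\rK_\sigma$ for every immersion $j$.

(3) \emph{Direct images with compact support.} Partition $X$ into finitely
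many affine locally closed subschemes $j_\alpha\colon X_\alpha\to X$. Every
$a\in\rK(X)$ equals $\sum_\alpha j_{\alpha!}j_\alpha^*a$, so by (1) we may
assume $X$ affine. Then $f$ is an immersion $X\to Y\times(\PP^1)^n$ followed
by the projection. We conclude by (2) and Proposition \ref{p.line}.

(4) The operations $D$ and $\boxtimes$ are covered by Lemma \ref{l.formal}
(1). It remains to use the identities $f_*=Df_!D$, $f^!=Df^*D$, $a\otimes
b=\Delta^*(a\boxtimes b)$ and $\cHom(a,b)=D(a\otimes Db)$, where $\Delta$ is
the diagonal.
\end{proof}

\section{Variant: Deligne--Mumford stacks}\label{s.stack}

In the body of \cite{SZ}, Theorems \ref{t.proper} and \ref{t.six} are stated
for Deligne--Mumford stacks of finite presentation over $k$ with finite
inertia. In this section we extend our proofs to such stacks. The formalism
of Subsection \ref{ss.review} is available for them \cite{Zheng,Sun}, and
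Corollary \ref{c.lines} holds with ``proper and quasi-finite'' in place of
``finite''. We used coverings by affine schemes only in Lemma \ref{l.graph}
and in steps (1)--(3) of Subsection \ref{ss.rest}. As a substitute, every
nonempty stack has a nonempty open substack $[V/\Gamma]$, with $V$ affine and
$\Gamma$ a finite group \cite[Corollaire 6.1.1]{LMB}. Passing to reductions
does not affect complexes, so we take the stacks to be reduced.

\begin{slemma}\label{l.stack}
Lemma \ref{l.graph} holds for a reduced stack $X$. Moreover, $U$ can be
chosen irreducible and inside any given nonempty open substack.
\end{slemma}

\begin{proof}
Choose an \'etale surjection $\tilde X\to X$ from an affine scheme, and
generators $h_1,\dots,h_r$ of the $k$-algebra $\mathcal{O}(\tilde X)$. Inside
the given open substack, choose an irreducible open $U=[V/\Gamma]$. The
preimage $\tilde U\subseteq\tilde X$ is reduced and quasi-finite over
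$\Spec\mathcal{O}(U)$, and each of its components dominates this base. So
each $h_\nu$ satisfies on $\tilde U$ a nontrivial equation $\sum_ma_{\nu
m}h_\nu^m=0$ with $a_{\nu m}\in\mathcal{O}(U)$. Shrink $U$ so that the
nonzero coefficients are units. Let $t$ consist of all ratios $a_{\nu
m}/a_{\nu m'}$ of nonzero coefficients.

The scheme $\tilde X\times_XX'$ is the closure of the graph of $t$ over
$\tilde U$. Each of its geometric points $(x,c)$ is thus a specialization,
along a valuation ring, of a point of that graph. For each $\nu$, divide the
equation of $h_\nu$ by a coefficient of least valuation and specialize. We
obtain a nontrivial polynomial equation for $h_\nu(x)$ whose nonzero
coefficients are coordinates of $c$. For given $c$ there are only finitely
many such equations, hence finitely many $x$. So $X'\to(\PP^1)^N$ is
quasi-finite.
\end{proof}

\begin{stheorem}
Theorems \ref{t.proper} and \ref{t.six} hold for Deligne--Mumford stacks of
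finite presentation over $k$ with finite inertia.
\end{stheorem}

\begin{proof}
Given Lemma \ref{l.stack}, the proof of Theorem \ref{t.main} applies
unchanged.

For Theorem \ref{t.six}, we first treat $j_!$ for a nonempty open substack
$j\colon X_1\to X$, by Noetherian induction on $X$. Take $U\subseteq X_1$ and
$g\colon X'\to X$ as in Lemma \ref{l.stack}. Let $F\subseteq(\PP^1)^N$ be the
closure of the image of $X'-U$, and let $F'$ be its preimage in $X'$. By
quasi-finiteness $\dim F'<\dim X'$, so $U_0=X'-F'$ is a nonempty open
substack of $U$. Zariski locally on $X'$, the substack $F'$ is defined by
finitely many functions. By Proposition \ref{p.zero} and Lemma \ref{l.local}
(2), restriction to $F'$ preserves $\rK_\sigma$. As in step (2) above, so
does extension by zero from $U_0$ to $X'$. Applying $g_*$, and then
restricting, we get the same for extension by zero from $U_0$ to $X$ and to
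$X_1$. By Lemma \ref{l.local} (1), every element of $\rK_\sigma(X_1)$ is
therefore a sum of extensions by zero of elements of $\rK_\sigma(U_0)$ and of
$\rK_\sigma(X_1-U_0)$. We have dealt with the former, and the induction
hypothesis for $X-U_0$ deals with the latter.

From $i_*i^*a=a-j_!j^*a$ and Lemma \ref{l.local} (1), it follows that
restriction and extension by zero preserve $\rK_\sigma$ for all immersions.
To treat $f_!$ and $f^*$, we may then stratify and assume $X=[V/\Gamma]$ and
$Y=[V'/\Gamma']$, with $V$ and $V'$ affine. Generators of
$\mathcal{O}(V)^\Gamma$ give a proper quasi-finite morphism $X\to
Y\times\A^n$, and $Y\times\A^n$ is open in $Y\times(\PP^1)^n$. This settles
$f_!$. Next, embed the affine scheme $V\times_YV'$ equivariantly as a closed
subscheme of a representation $L$ of $\Gamma\times\Gamma'$. This factors $f$
as a closed immersion $X\to[(V'\times L)/(\Gamma\times\Gamma')]$ followed by
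a smooth morphism, which settles $f^*$. Step (4) needs no change.
\end{proof}

\end{document}
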